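\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5truecm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\rm(\theenumi)}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cS}{\mathcal S}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[The Becker dilatation and Green functions]{Sharp growth of the Becker dilatation\\ and level lines of Green functions}
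\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{30C62, 30C55, 30C85}
\keywords{Loewner chain, Becker extension, quasidisk, Green function, intrinsic time}

\begin{abstract}
Becker's theorem produces a quasiconformal extension of a univalent function from a Loewner chain whose Herglotz function stays in a compact part of the right half-plane. We determine how much dilatation this construction costs. For an individual function, the least dilatation of a Becker extension is given, up to absolute powers, by the factor within which the boundary of the image is a level line of the Green functions of a nested family of domains. Over all functions with a $K$-quasiconformal extension, the supremum of this least dilatation lies between $\exp(c(\sqrt K-1))$ and $\exp(C(\sqrt K-1))$, with absolute constants $c,C>0$. The chains are obtained by giving each small piece of a merely continuous family of domains its own intrinsic time.
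\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper compares two ways of measuring how well a univalent function extends to the plane: the dilatation of an arbitrary \emph{quasiconformal extension}, and the dilatation of an extension produced by a \emph{Loewner chain}. We express the second quantity through Green functions, and we show that in the worst case it is exponential in the square root of the first.

Section~\ref{s:background} recalls the history. Sections~\ref{s:chains}--\ref{s:results} contain the definitions, the question, the method and the theorems, and Section~\ref{s:outline} describes the rest of the paper.

\subsection{Background}\label{s:background}

In 1972 Becker \cite{Bec72} found a condition on a Loewner chain under which its boundary curves fit together to a quasiconformal mapping of the plane. Many classical criteria for quasiconformal extendibility can be derived from his theorem, so it is natural to ask how efficient the construction is. Sometimes it yields the extremal extension, but not always; see Gumenyuk and Prause \cite{GP18}. Gumenyuk and Hotta \cite{GH20} began a systematic comparison of Becker's classes with the classes of all quasiconformally extendible functions, and Gumenyuk \cite{Gum22} continued it. Their results are recalled in Section~\ref{s:objective}.

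\subsection{Loewner chains and Becker's condition}\label{s:chains}

Let $\D$ be the unit disk, $\T=\partial\D$, and $\cS$ the class of univalent functions on $\D$ with $f(0)=0$ and $f'(0)=1$. In this paper a \emph{Loewner chain} is a family $(f_t)$ of univalent functions on $\D$, indexed by $[0,1]$ or $[0,\infty)$, with increasing images, $f_t(0)=0$, and $f_t'(0)=e^{at}f_0'(0)>0$ for some $a>0$. Such a chain has a \emph{Herglotz function} $p$, holomorphic in $z$ with $\Re p>0$ and $p(0,t)=a$, such that $\partial_tf_t=zf_t'p$ for a.e.\ $t$. The maps $\varphi_t=f_t^{-1}\circ f_0$ satisfy
\begin{equation}\label{e:LIE}
\log\frac{z}{\varphi_t(z)}=\int_0^t p(\varphi_r(z),r)\,dr .
\end{equation}
The chain is \emph{normalized} if it is defined on $[0,\infty)$ and $f_t'(0)=e^t$. Every $f\in\cS$ is the initial element of a normalized chain. For these facts see \cite[\S6.1]{Pom75}.

For $K\ge1$, let $\cS(K)$ be the set of $f\in\cS$ that extend to a $K$-quasiconformal homeomorphism of $\C$. For $B\ge1$, let
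\begin{equation}\label{e:disk}
\Delta_B=\Big\{w:\Big|\frac{w-1}{w+1}\Big|\le\frac{B-1}{B+1}\Big\}=\big\{w:|w|^2+1\le(B+B^{-1})\Re w\big\}.
\end{equation}
This is the closed disk with diameter $[1/B,B]$.

\begin{proposition}[Becker \cite{Bec72}]
If the Herglotz function of a normalized chain $(f_t)$ takes values in $\Delta_B$ for a.e.\ $t$, then $f_0\in\cS(B)$. An extension is given by $e^t\zeta\mapsto f_t(\zeta)$, $\zeta\in\T$.
\end{proposition}

\begin{definition}[Becker dilatation]
For $f\in\cS$, let $B(f)\in[1,\infty]$ be the infimum of those $B$ for which there is such a chain with $f_0=f$. Put $\beta(K)=\sup\{B(f):f\in\cS(K)\}$.
\end{definition}

\subsection{Objective of this paper}\label{s:objective}

Write $q=(K-1)/(K+1)$. Becker's pre-Schwarzian criterion and Lehto's majorant principle give
\begin{equation}\label{e:small}
\beta(K)\le\frac{1+6q}{1-6q},\qquad q<\frac16;
\end{equation}
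see \cite[\S5]{GH20}. Gumenyuk and Hotta enlarged this range slightly and asked whether $\beta(K)$, or at least $B(f)$ for each $f\in\cS(K)$, is always finite \cite[Problems 1 and 2]{GH20}. To our knowledge, the best published result is Gumenyuk's theorem that $\beta(K)<\infty$ for $K<2$ \cite{Gum22}, and no superlinear lower bound for $\beta$ has appeared. We address the quantitative problem.

\begin{question}\label{q:main}
Which geometric property of $f(\D)$ determines the size of $B(f)$, and how fast does $\beta(K)$ grow?
\end{question}

\subsection{Core idea}

Our starting point is the method of Hasebe, Hotta and Murayama \cite{HHM24}; see also \cite{HH22} for the disk. They treat a chain that is merely continuous in time by passing to an intrinsic time. The chain then obeys an integral equation driven by a measure in space and time, its \emph{generator}. In the disk the intrinsic time is the classical logarithm of the conformal radius, which is the total mass of the generator. For us this means that no smoothness of the moving boundary is needed, which is essential for good constants.

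One global time cannot distribute the generator evenly along the circle, as Becker's condition demands. We therefore localize the time-change. The ring between two domains is cut into small cells, and each cell gets its own clock, namely the mass of the generator produced while that cell is being filled. A fixed point argument lets all the clocks run at constant speeds and stop together. The Herglotz function is then nearly independent of time, so it is bounded as soon as its time integral is. A second fixed point argument selects domains for which this integral is bounded. Constant speeds were used before to generate prescribed slits, by Prokhorov \cite{Pro93}, Roth and Schlei{\ss}inger \cite{RS17}, and B\"ohm and Schlei{\ss}inger \cite{BS15}. What we need in addition is an estimate that is uniform in the number of cells.

\subsection{Overview of main results}\label{s:results}

\begin{notation}
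A \emph{domain} always means a simply connected proper subdomain $U$ of $\C$ containing $0$. We write $g_U\colon\D\to U$ for the Riemann map with $g_U(0)=0$ and $g_U'(0)>0$, and $G_U=-\log|g_U^{-1}|$ for the Green function, extended by $0$ outside $U$. The letters $c$ and $C$ denote positive absolute constants, which may change from line to line.
\end{notation}

\begin{definition}[level ratio]\label{d:R}
Let $f\in\cS$, $\Omega=f(\D)$ and $R\ge1$. An \emph{$R$-family} for $\Omega$ is an increasing family of domains $(V_t)_{0<t\le1/R}$ such that
\[
G_{V_t}\ge t\quad\text{on }\Omega,\qquad G_{V_t}\le Rt\quad\text{outside }\Omega .
\]
Let $R(f)\in[1,\infty]$ be the infimum of those $R$ for which an $R$-family exists.
\end{definition}

By the maximum principle, the condition says that $\overline\Omega$ is a compact subset of $V_t$ and that $t\le G_{V_t}\le Rt$ on $\partial\Omega$. No continuity in $t$ is required. The following two theorems answer Question~\ref{q:main}.

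\begin{theorem}[proved in Section~\ref{s:individual}]\label{t:A}
For every $f\in\cS$,
\[
R(f)^{1/2}\le B(f)\le(2R(f))^{C}.
\]
\end{theorem}

\begin{theorem}[proved in Section~\ref{s:worst}]\label{t:B}
For every $K\ge1$,
\[
c\,(\sqrt K-1)\le\log\beta(K)\le C\,(\sqrt K-1).
\]
\end{theorem}

Thus no power of $K$ bounds the Becker dilatation on $\cS(K)$. In the notation of \cite{Gum22}, the optimal constant $k_0(q)=(\beta(K)-1)/(\beta(K)+1)$ satisfies
\[
\log\frac1{1-k_0(q)}\asymp\frac1{\sqrt{1-q}},\qquad q\to1 .
\]
The upper bound contains the finiteness asked for in \cite{GH20}. Our constants $c$ and $C$ do not match, and we do not know whether $\log\beta(K)/\sqrt K$ converges.

\subsection{Outline of the subsequent sections}\label{s:outline}

Section~\ref{s:prelim} collects elementary estimates and the classical theorems that we use. Section~\ref{s:cells} introduces the cells and their clocks. In Section~\ref{s:individual} we turn an $R$-family into a chain satisfying Becker's condition. In Section~\ref{s:worst} we estimate the supremum of $R(f)$ over $\cS(K)$ from both sides.

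\section{Green functions and transition maps}\label{s:prelim}

\subsection{Elementary estimates}

Put $\D_y=\{|z|<e^{-y}\}$, and let $\D(a,r)$ be the disk with center $a$ and radius $r$. The hyperbolic distance $\rho_U$ is normalized to have density $2/(1-|z|^2)$ on $\D$. Then
\begin{equation}\label{e:tanh}
\tanh(G_U(w)/2)=e^{-\rho_U(0,w)} .
\end{equation}
In particular, two points on a geodesic ray from $0$ at which $G_U$ takes the values $y'<y$ are at distance at most $\log(y/y')$. Moreover,
\begin{equation}\label{e:harnack}
G_U(w')\ge a,\ \ 0<a\le2\quad\Longrightarrow\quad G_U(w)\ge\tfrac12a\,e^{-\rho_U(w,w')} .
\end{equation}

Let $\tau(U)=\log g_U'(0)$. For domains $U\subset V$ define
\[
\varphi_{U,V}(z)=g_V^{-1}(g_U(z))=z\,e^{-L_{U,V}(z)},\qquad L_{U,V}(0)=\tau(V)-\tau(U).
\]
The function $L_{U,V}$ is holomorphic, and $\Re L_{U,V}=(G_V-G_U)\circ g_U\ge0$. For $U\subset V\subset W$,
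\begin{equation}\label{e:cocycle}
L_{U,W}=L_{U,V}+L_{V,W}\circ\varphi_{U,V}.
\end{equation}

\begin{lemma}\label{l:basic}
Let $U\subset V$ be domains, $a>0$, and $L$ holomorphic on $\D$ with $\Re L\ge0$.
\begin{enumerate}
\item\label{i:low} $G_V\ge a$ on $U$ if and only if $\Re L_{U,V}\ge a$.
\item\label{i:up} $G_V\le a$ outside $U$ if and only if $\Re L_{U,V}\le a$. In this case $\varphi_{U,V}(\D_y)\supset\D_{y+a}$ for all $y\ge0$.
\item\label{i:osc} If $\Re L\le a$ and $0<y\le1$, then $|L(z)-L(z')|\le a\log(1+3|z-z'|/y)$ for $z,z'\in\overline{\D_y}$.
\item\label{i:grow} If $|L|\le a$ on $\D_y$, then $|L|\le ay/y'$ on $\D_{y'}$ for $0<y'<y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\varphi=\varphi_{U,V}$. Assertion \eqref{i:low} follows from $\Re L_{U,V}(z)=G_V(g_U(z))+\log|z|$ and the minimum principle. The first condition in \eqref{i:up} means $\varphi(\D)\supset\D_a$. Since $\varphi$ is univalent, this gives $\liminf_{|z|\to1}|\varphi(z)|\ge e^{-a}$, and so $\Re L_{U,V}\le a$. Conversely, if $\Re L_{U,V}\le a$, then $\varphi(\partial\D_y)$ surrounds $\D_{y+a}$ for each $y>0$.

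The remaining assertions follow from the Schwarz--Pick lemma. For \eqref{i:osc}, a strip of width $a$ has hyperbolic density at least $\pi/a$, and $\rho_\D(z,z')\le2\log(1+3|z-z'|/y)$. For \eqref{i:grow}, use $|L(z)|\le e^{\rho_\D(z,z')}|L(z')|$ along a radius.
\end{proof}

\subsection{Classical distortion theorems}

We shall use the following results.

\begin{proposition}\label{p:classical}\
\begin{enumerate}
\item\label{i:FRW} {\rm\cite{FRW85}} Brownian motion started at $0$ and stopped on $\T$ meets a continuum $Y\subset\overline\D$ with probability at least $c\operatorname{diam}Y$.
\item\label{i:Beur} {\rm(Beurling; \cite[\S III.9]{GM05})} It meets an arc joining $a\in\D$ to $\T$ before time of stopping with probability at least $\frac2\pi\arcsin\frac{1-|a|}{1+|a|}\ge\frac2\pi e^{-\rho_\D(0,a)}$.
\item\label{i:Schw} {\rm\cite[Theorem 11.2]{Vuo88}} A $Q$-quasiconformal homeomorphism $\Phi$ of $\D$ satisfies $\rho_\D(\Phi(z),\Phi(w))\le Q(\rho_\D(z,w)+\log4)$.
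\item\label{i:circ} {\rm\cite[\S I.2]{Leh87}} If $\chi$ is a $Q$-quasiconformal homeomorphism of $\C$ and $|a-z|\le|a'-z|$, then $|\chi(a)-\chi(z)|\le e^{\pi Q}|\chi(a')-\chi(z)|$.
\end{enumerate}
\end{proposition}

\section{Cells and their clocks}\label{s:cells}

Throughout this section $0<d\le1/100$, and $\psi(z)=ze^{-L(z)}$ is univalent near $\overline\D$, with $L(0)$ real and
\begin{equation}\label{e:standing}
0<\Re L(z)\le d,\qquad |L(z)-L(z')|\le d+\tfrac12|z-z'|,\qquad z,z'\in\overline\D .
\end{equation}
We study a family of domains between $\psi(\D)$ and $\D$. Let $\kappa(z,\xi)=(\xi+z)/(\xi-z)$.

\subsection{Decomposition into cells}

The function $\alpha(\theta)=\theta-\Im L(e^{i\theta})$ is a continuous argument of $\psi(e^{i\theta})$. By \eqref{e:standing},
\begin{equation}\label{e:alpha}
\tfrac12(\theta'-\theta)-d\le\alpha(\theta')-\alpha(\theta)\le\tfrac32(\theta'-\theta)+d,\qquad\theta\le\theta' .
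\end{equation}
Put $N=\lfloor1/(2d)\rfloor$, $\ell=1/N\in[2d,3d]$ and $\zeta_j=e^{2\pi ij\ell}$. Follow the radius from $\zeta_j$ towards $0$ until it first meets $\psi(\T)$, at a point $\psi(\eta_j)$. Write $\eta_j=e^{i\theta_j}$ with $\alpha(\theta_j)=2\pi j\ell$. Then $\theta_{j+N}=\theta_j+2\pi$, and \eqref{e:alpha} gives
\begin{equation}\label{e:spacing}
3\ell\le\theta_{j+1}-\theta_j\le14\ell .
\end{equation}
Let $I_j\subset\T$ be the closed arc from $\eta_j$ to $\eta_{j+1}$. The $N$ radial segments cut the ring between $\psi(\T)$ and $\T$ into closed Jordan regions $Z_1,\dots,Z_N$, the \emph{cells}, where $Z_j$ is adjacent to $\psi(I_j)$. By \eqref{e:alpha} the boundary of $Z_j$, and hence $Z_j$ itself, lies in
\begin{equation}\label{e:cell}
\{re^{ix}:e^{-d}\le r\le1,\ 2\pi j\ell-d\le x\le2\pi(j+1)\ell+d\}.
\end{equation}

By the Schoenflies theorem, $\psi|_{\overline\D}$ extends to a homeomorphism $\Theta$ of $\{|z|\le2\}$ onto $\overline\D$ that maps $\{r\eta:1\le r\le2,\ \eta\in I_j\}$ onto $Z_j$. For $b\in[0,1]^N$ let $U_b$ be the image under $\Theta$ of the interior of
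\[
\bigcup_{j=1}^N\{r\eta:0\le r\le1+b_j,\ \eta\in I_j\}.
\]
These are Jordan domains, with $U_{\mathbf0}=\psi(\D)$ and $U_{\mathbf1}=\D$. We abbreviate
\[
g_b=g_{U_b},\qquad\tau(b)=\tau(U_b),\qquad\psi_b=\varphi_{U_{\mathbf0},U_b},\qquad L_b=L_{U_{\mathbf0},U_b}.
\]
By Carath\'eodory's kernel theorem these objects depend continuously on $b$, and by the Schwarz lemma $\tau$ is strictly increasing in each $b_j$. We have $L_{\mathbf0}=0$, $L_{\mathbf1}=L$ and $0\le\Re L_b\le d$. On $\T$ we have $\Re L_b=G_{U_b}\circ\psi$.

\subsection{Prescribing local means}

\begin{proposition}\label{p:means}
Suppose that $\Re L\ge\delta>0$. For any $a_1,\dots,a_N\in[0,\delta/105]$ there is $b\in[0,1]^N$ such that $\Re L_b$ has mean value $a_j$ on $I_j$ for every $j$.
\end{proposition}

\begin{proof}
The mean values are continuous in $b$. Indeed, the functions $\Re L_b$ are uniformly bounded, so locally uniform convergence implies weak-$*$ convergence of their boundary values. By the Poincar\'e--Miranda theorem \cite{Kul97}, it suffices to show that the $j$th mean is $0$ when $b_j=0$ and at least $\delta/105$ when $b_j=1$. The first claim holds because $\psi(I_j)\subset\partial U_b$ if $b_j=0$.

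Let $b_j=1$ and $x_j=(2j+1)\pi\ell$. By \eqref{e:cell}, $U_b$ contains all points $w=e^{-y+i(x_j+x)}$ with $0<y\le\ell$ and $|x|\le\pi\ell/2$. As $U_b\supset\D_d$, we have $G_{U_b}\ge\ell-d\ge\ell/2$ on the side $y=\ell$. The minimum principle on this rectangle gives
\[
G_{U_b}(w)\ge\frac\ell2\cos\frac x\ell\cdot\frac{\sinh(y/\ell)}{\sinh1},
\]
which is at least $y/5$ if $|x|\le\ell$. Choose $\theta_*\in(\theta_j,\theta_{j+1})$ with $\alpha(\theta_*)=x_j$. For $|\theta-\theta_*|\le\ell/3$, \eqref{e:alpha} gives $|\alpha(\theta)-x_j|\le\ell$. Hence these $\theta$ lie in $(\theta_j,\theta_{j+1})$ and satisfy $G_{U_b}(\psi(e^{i\theta}))\ge\delta/5$. By \eqref{e:spacing} they make up at least $1/21$ of $I_j$.
\end{proof}

\subsection{Running the clocks at constant speeds}

We first locate the generator produced by one cell. Put $z_j=e^{-d}\eta_j$.

\begin{lemma}\label{l:step}
Let $b'$ be obtained from $b$ by increasing $b_j$, and let $\mu=\tau(b')-\tau(b)$. Then $\Re(L_{b'}-L_b)\ge0$ on $\D$, and
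\begin{gather}
\Re(L_{b'}-L_b)(z_j)\ge c\mu/d,\label{e:step1}\\
|L_{b'}(z)-L_b(z)-\mu\kappa(z,\eta_j)|\le C\mu\,d^{1/2}|z-\eta_j|^{-3/2},\qquad|z|=e^{-d}.\label{e:step2}
\end{gather}
\end{lemma}

\begin{proof}
The map $g_b$ extends to a homeomorphism $\overline\D\to\overline{U_b}$. By \eqref{e:cocycle} and the Schwarz formula,
\begin{equation}\label{e:gen}
L_{b'}(z)-L_b(z)=\int_\T\kappa(\psi_b(z),\xi)\,\nu(d\xi),\qquad\nu(d\xi)=G_{U_{b'}}(g_b(\xi))\frac{|d\xi|}{2\pi}.
\end{equation}
The measure $\nu$ is nonnegative and has mass $\mu$. It is carried by $g_b^{-1}(Z_j\cap\partial U_b)$, because $U_{b'}\setminus U_b\subset Z_j$.

The set $X=\overline{U_b}\cap\Theta(\{r\eta:e^{-d}\le r\le2,\ \eta\in I_j\})$ is a continuum containing $\psi(z_j)$ and $Z_j\cap\partial U_b$. By \eqref{e:standing} and \eqref{e:cell}, $X\subset\D(\zeta_j,Cd)$. Brownian motion from $0$ stopped on $\T$ meets this disk with probability at most $Cd$. So Brownian motion stopped on $\partial U_b$ meets $X$ with probability at most $Cd$. By conformal invariance and Proposition~\ref{p:classical}\,\eqref{i:FRW}, $g_b^{-1}(X)$ has diameter at most $Cd$. Therefore
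\[
|\xi-\psi_b(z_j)|\le Cd,\qquad\xi\in\operatorname{supp}\nu .
\]
Together with $|\psi_b(z_j)|\le e^{-d}$, this proves \eqref{e:step1}.

Now let $|z|=e^{-d}$ and $\xi\in\operatorname{supp}\nu$. Put $u=\psi_b(z)/\xi$, $u_0=z/\eta_j$ and $x=|1-u_0|=|z-\eta_j|\ge d/2$. The number $u$ is within $Cd$ of
\[
\psi_b(z)/\psi_b(z_j)=u_0\exp(d+L_b(z_j)-L_b(z)).
\]
By Lemma~\ref{l:basic}\,\eqref{i:osc}, $|u-u_0|\le Cd\log(2+x/d)\le C\sqrt{dx}$. It follows that
\[
|1-u|\ge\max\{d/2,\ x-C\sqrt{dx}\}\ge cx,
\]
and so
\[
|\kappa(\psi_b(z),\xi)-\kappa(z,\eta_j)|=\frac{2|u-u_0|}{|1-u|\,|1-u_0|}\le Cd^{1/2}x^{-3/2}.
\]
Inserting this into \eqref{e:gen} gives \eqref{e:step2}.
\end{proof}

\begin{proposition}\label{p:clocks}
Suppose that $|L|\le d/2$ on $\overline\D$. Then there is a Loewner chain $(h_t)_{0\le t\le1}$ with $h_0=\psi$ and $h_1=\id$ whose Herglotz function satisfies $|p(\cdot,t)|\le Cd$ on $\D_{2d}$ for a.e.\ $t$.
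\end{proposition}

\begin{proof}
\textit{Choice of the speeds}. Fix $n\in\mathbb N$. For $m$ in the simplex $\{m\in[0,\infty)^N:\sum_jm_j=L(0)\}$, start from $b=\mathbf0$ and perform $n$ rounds. In a round we take $j=1,\dots,N$ in turn and increase $b_j$ until either $\tau$ has grown by $m_j/n$ or $b_j=1$. After the $n$ rounds, raise $b_1,\dots,b_N$ to $1$ in turn. Let $T_j(m)$ be the total growth of $\tau$ during all the increases of $b_j$; this is the final reading of the $j$th clock.

Since $\tau$ is continuous and strictly increasing in each variable, $(T_1,\dots,T_N)$ is a continuous self-map of the simplex. By Brouwer's theorem it has a fixed point $m$. For this $m$, if $b_j<1$ after the $n$ rounds, then the $j$th clock would already read $m_j$, and the last step would give $T_j(m)>m_j$. So the $n$ rounds end at $b=\mathbf1$. The equality $T_j(m)=m_j$ then shows that the $j$th clock advances by exactly $m_j/n$ in every round.

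\smallskip\noindent
\textit{Estimate for one round}. Summing \eqref{e:step1} over the increases of $b_j$ gives $cm_j/d\le\Re L(z_j)\le d$. Thus $m_j\le Cd^2$. For $|z|=e^{-d}$, \eqref{e:spacing} now yields
\[
\sum_jm_j\,d^{1/2}|z-\eta_j|^{-3/2}\le Cd^{5/2}\sum_{k\ge1}(kd)^{-3/2}\le Cd .
\]
Put $P(z)=\sum_jm_j\kappa(z,\eta_j)$, which does not depend on the round. By \eqref{e:step2}, each round changes $L_b(z)$ by $P(z)/n$ up to an error of at most $Cd/n$. Adding up the $n$ rounds gives $|L(z)-P(z)|\le Cd$, and hence $|P(z)|\le Cd$. Consequently each round changes $L_b$ by at most $Cd/n$ on $\partial\D_d$, and so on $\D_d$.

\smallskip\noindent
\textit{Passage to the limit}. Let $b^n(t)$ be the state after $\lfloor nt\rfloor$ rounds. By Helly's theorem a subsequence converges pointwise to a nondecreasing path $b(t)$ from $\mathbf0$ to $\mathbf1$. It satisfies
\[
\tau(b(t))=\tau(\mathbf0)+tL(0),\qquad|L_{b(t)}-L_{b(t')}|\le Cd\,|t-t'|\quad\text{on }\D_d .
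\]
Hence $h_t=g_{b(t)}$ is a Loewner chain. By \eqref{e:LIE}, $|p(\cdot,t)|\le Cd$ on $\psi_{b(t)}(\D_d)$ for a.e.\ $t$. This set contains $\D_{2d}$ by Lemma~\ref{l:basic}\,\eqref{i:up}.
\end{proof}

\section{Main results: individual functions}\label{s:individual}

In this section $f\in\cS$ and $\Omega=f(\D)$. An $R$-family restricts to an $R'$-family for every $R'\ge R$. We may therefore assume that $R\ge R_0$, where the absolute constant $R_0$ is large enough for the estimates below.

\subsection{Separating the domains}

The boundaries in an $R$-family may stand still locally over a long range of $t$. We first remove this defect.

\begin{lemma}\label{l:collar}
If $\Omega$ has an $R$-family, then there are $A\in[R,R^C]$ and domains $E_1\supset E_2\supset\dots\supset\Omega$ such that
\begin{equation}\label{e:collar}
G_{E_n}\ge A^{-n-1}\quad\text{on }E_{n+1},\qquad G_{E_n}\le A^{-n}\quad\text{outside }\Omega .
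\end{equation}
\end{lemma}

\begin{proof}
Let $G_t$, $\rho_t$ and $\lambda_t$ be the Green function, hyperbolic distance and hyperbolic density of $V_t$. Put $\lambda_t=0$ for $t>1/R$. Then $\lambda_t$ is nonincreasing in $t$.

\smallskip\noindent
\textit{Decay of the density}. We claim that for some positive integer $M\le R^C$,
\begin{equation}\label{e:decay}
\lambda_{2^Mt}(w)\le\tfrac12\lambda_t(w)\qquad\text{if }w\in V_t\setminus\Omega\text{ and }\rho_t(w,\Omega)<4\log R .
\end{equation}
Suppose that \eqref{e:decay} fails for some $M$, $t$ and $w$. Put $t_k=2^kt$ and $\lambda=\lambda_t(w)$. For $0\le k\le M$ we then have $t_k\le1/R$ and $\lambda/2\le\lambda_{t_k}(w)\le\lambda$. By \eqref{e:harnack}, $t_k/(2R^4)\le G_{t_k}(w)\le Rt_k$. Let $w_k$ be the point with $G_{t_k}(w_k)=2Rt_k$ on the geodesic of $V_{t_k}$ from $0$ to $w$. Then $\rho_{t_k}(w,w_k)\le\log(4R^5)$.

By \eqref{e:tanh}, $\frac32Rt_k\le G_{t_k}\le3Rt_k$ on the hyperbolic disk $D_k\subset V_{t_k}$ with center $w_k$ and a small absolute radius. Since $G_\Omega\le G_{t_k}\le G_\Omega+Rt_k$, we get $\frac12Rt_k\le G_\Omega\le3Rt_k$ on $D_k$. So no point lies in more than three of the $D_k$. On the other hand, apply Koebe's growth and distortion theorems to a Riemann map of $V_{t_k}$ centered at $w$. They show that $D_k\subset\D(w,R^C/\lambda)$ and that $D_k$ has area at least $R^{-C}/\lambda^2$. Comparing areas gives $M\le R^{C}$. Thus \eqref{e:decay} holds for the next larger integer $M$.

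\smallskip\noindent
\textit{An averaged metric}. On $V_t$ consider the density
\[
\bar\lambda_t=\lambda_t+\frac1M\sum_{k=0}^{M-1}\lambda_{2^kt}\ \in[\lambda_t,2\lambda_t].
\]
Let $O_t$ be the connected open set of points whose $\bar\lambda_t$-distance from $\Omega$ is less than $4\log R$. Let $W_t$ be obtained from $O_t$ by adding the components of $\hat\C\setminus O_t$ that do not contain $\infty$. This is the smallest domain containing $O_t$. In particular $W_t\subset V_t$, and so $G_{W_t}\le Rt$ outside $\Omega$. A point with $G_t>t/2$ has $\rho_t$-distance at most $\log(2R)$ from $\Omega$ and hence lies in $O_t$. Therefore $G_{W_t}\ge G_t-t/2\ge t/2$ on $\overline\Omega$.

Let $2t\le1/R$. By \eqref{e:decay}, on $O_t\setminus\Omega$ we have
\[
\bar\lambda_t-\bar\lambda_{2t}\ge\frac{\lambda_t-\lambda_{2^Mt}}M\ge\frac{\bar\lambda_t}{4M}.
\]
Join $w\in O_t$ to $\overline\Omega$ by a path of $\bar\lambda_t$-length less than $4\log R$, stopped at its first point in $\overline\Omega$. Its $\bar\lambda_{2t}$-length is at most $4\log R-1/M$. Consider the point of the path at $\bar\lambda_{2t}$-arclength $u$ from $w$. The $\rho_{2t}$-disk of radius $(u+1/M)/2$ about this point lies in $O_{2t}$. So the hyperbolic density of $W_{2t}$ there is at most $\lambda_{2t}\coth((u+1/M)/4)$, and
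\[
\rho_{W_{2t}}(w,\Omega)\le\int_0^{4\log R}\coth\frac{u+1/M}4\,du\le C\log R .
\]
By \eqref{e:harnack}, $G_{W_{2t}}>2t/J$ on $O_t$, where $J=R^C$. The set $\{G_{W_{2t}}>2t/J\}$ is a domain, so the same inequality holds on $W_t$. Finally, let $A$ be a power of $2$ in $[RJ,2RJ]$ and put $E_n=W_{A^{-n}/R}$.
\end{proof}

\subsection{Balancing the domains}

Condition \eqref{e:collar} controls the real part of $L_{\Omega,E_n}$. We now modify the domains so that the imaginary part is controlled as well.

\begin{lemma}\label{l:balance}
Let $A$ and $(E_n)$ be as in Lemma~\ref{l:collar}, let $n\ge2$, and put $s=A^{-n}$. There is a domain $Y_n$ with $E_{n+3}\subset Y_n\subset E_n$ such that
\[
G_{Y_n}\ge\frac{s}{2A^3}\quad\text{on }E_{n+3},\qquad|L_{\Omega,Y_n}|\le s\quad\text{on }\D_s .
\]
\end{lemma}

\begin{proof}
Put $\eps=s/(2A^3)$ and $W=\{G_{E_{n+2}}>\eps\}$. Then $G_W\ge\eps$ on $E_{n+3}$. Let $\psi=\varphi_{W,E_n}$ and $L=L_{W,E_n}$. By \eqref{e:collar} and Lemma~\ref{l:basic}, $s/A\le\Re L\le s$. Since $g_W(z)=g_{E_{n+2}}(e^{-\eps}z)$, the map $\psi$ is univalent near $\overline\D$, and $L(z)=\eps+L_{E_{n+2},E_n}(e^{-\eps}z)$. Lemma~\ref{l:basic}\,\eqref{i:osc} gives
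\[
|L(z)-L(z')|\le s\log\Big(1+\frac{6A^3|z-z'|}s\Big)\le s\log(12A^3)+\frac12|z-z'| .
\]
So \eqref{e:standing} holds with $d=As$, and we may use the notation of Section~\ref{s:cells}.

Put $T=s/A^2$ and $\varphi=\varphi_{\Omega,W}$. We have $0\le\Re L_{\Omega,W}\le T$, so the function $\Lambda=L_{\Omega,W}\circ\varphi^{-1}$ is defined on $\D_T$. The function $\tilde\Lambda(w)=\Lambda(e^{-T}w)$ is real at $0$, and its real part has boundary values $u$ with $0\le u\le T$. Since $T\le s/(105A)$, Proposition~\ref{p:means} gives $b$ such that $v=\Re L_b+u\ge0$ has mean $T$ on each $I_j$. By the Schwarz formula,
\[
L_b(w)+\tilde\Lambda(w)-T=\sum_j\int_{I_j}\big(\kappa(w,\xi)-\kappa(w,\eta_j)\big)\big(v(\xi)-T\big)\frac{|d\xi|}{2\pi}.
\]
The integral of $|v-T|$ over $I_j$ is at most $CTd$. The total variation of $\kappa(w,\cdot)$ on $\T$ equals $4\pi|w|/(1-|w|^2)$. For $w\in\D_s$ the sum is therefore at most $CTd/s=Cs/A$ in modulus. Also $|\Lambda-\tilde\Lambda|\le T$ on $\D_s$, by Lemma~\ref{l:basic}\,\eqref{i:osc} applied to $\tilde\Lambda$. Hence $|L_b+\Lambda|\le s$ on $\D_s$.

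Let $Y_n=g_{E_n}(U_b)$. Then $W\subset Y_n\subset E_n$ and $L_{W,Y_n}=L_b$. By \eqref{e:cocycle}, $L_{\Omega,Y_n}=(\Lambda+L_b)\circ\varphi$. As $\varphi(\D_s)\subset\D_s$, the lemma follows.
\end{proof}

\subsection{Construction of the chain}

We join the domains $Y_n$ by Proposition~\ref{p:clocks}. To obtain bounds up to $\T$ we use the familiar device of restricting a chain to a slightly smaller disk.

\begin{proof}[Proof of Theorem~\ref{t:A}]
\textit{Lower bound}. Let $(f_t)$ be a normalized chain with $f_0=f$ and $p\in\Delta_B$, and put $V_t=f_{Bt}(\D)$. By \eqref{e:LIE}, $t\le\Re L_{\Omega,V_t}\le B^2t$. By Lemma~\ref{l:basic}, $(V_t)$ is a $B^2$-family. Thus $R(f)\le B(f)^2$.

\smallskip\noindent
\textit{Upper bound}. Suppose $R(f)<\infty$, put $R=\max\{R_0,2R(f)\}$, and take $A$ and $Y_n$ from Lemmas~\ref{l:collar} and \ref{l:balance}. It suffices to prove $B(f)\le A^{63}$. For $n=9,12,15,\dots$ define
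\[
\delta_n=A^{-n-4},\qquad F_n(z)=g_{Y_n}(e^{-\delta_n}z).
\]
Since $\varphi_{\Omega,Y_n}\to\id$, we have $F_n\to f$ locally uniformly.

Fix such an $n$ and put $s=A^{-n}$, $\eps=\delta_{n+3}/3$ and $L^*=L_{Y_{n+3},Y_n}$. By Lemma~\ref{l:balance}, $\Re L^*\ge s/(2A^3)$. By \eqref{e:cocycle},
\[
|L^*\circ\varphi_{\Omega,Y_{n+3}}|=|L_{\Omega,Y_n}-L_{\Omega,Y_{n+3}}|\le2s\quad\text{on }\D_s .
\]
Lemma~\ref{l:basic}\,\eqref{i:up} gives $|L^*|\le2s$ on $\D_{2s}$, and then Lemma~\ref{l:basic}\,\eqref{i:grow} gives $|L^*|\le12A^7s$ on $\overline{\D_\eps}$. Consider
\[
\psi(z)=e^{\delta_n-\eps}\varphi_{Y_{n+3},Y_n}(e^{-\eps}z)=ze^{-L(z)},\qquad L(z)=L^*(e^{-\eps}z)+2\eps-\delta_n .
\]
On $\overline\D$ we have $\Re L>0$ and $|L|\le d/2$, where $d=A^8s\le1/A$. In particular \eqref{e:standing} holds. Let $(h_t)$ and $p$ be given by Proposition~\ref{p:clocks}, and set
\[
\tilde f_t(z)=g_{Y_n}\big(e^{\eps-\delta_n}h_t(e^{-(2-t)\eps}z)\big),\qquad0\le t\le1 .
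\]
This is a Loewner chain from $F_{n+3}$ to $F_n$. Its Herglotz function is
\[
\tilde p(z,t)=p(e^{-(2-t)\eps}z,t)+\eps .
\]
Thus $\Re\tilde p\ge\eps$. By Lemma~\ref{l:basic}\,\eqref{i:grow} and $d/\eps=3A^{15}$, we also have $|\tilde p|\le Cd^2/\eps\le A^{31}\eps$. Taking $\log\tilde f_t'(0)$ as the new time divides $\tilde p$ by the constant $\tilde p(0,t)\in[\eps,A^{31}\eps]$. The values $w$ of the quotient satisfy $(|w|^2+1)/\Re w\le2A^{62}$, so they lie in $\Delta_{A^{63}}$ by \eqref{e:disk}.

To continue beyond $F_9$, take any Loewner chain $(g_t)_{t\ge0}$ with $g_0=g_{Y_9}$ and $g_t'(0)=e^tg_0'(0)$. The chain $g_t(e^{-\delta_9}z)$ starts at $F_9$. By the Schwarz lemma its Herglotz function lies in $\Delta_B$ with $B=\coth(\delta_9/2)\le3A^{13}$.

Concatenating all these pieces gives a family $(f_t)_{t>0}$ with increasing images and $f_t'(0)=e^t$. Since $F_n\to f$, the function $f$ is subordinate to each $f_t$. With $f_0=f$ we obtain a normalized chain whose Herglotz function lies in $\Delta_{A^{63}}$ for a.e.\ $t$.
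\end{proof}

\begin{remark}
By Lemma~\ref{l:basic} and Theorem~\ref{t:A}, the initial element of a chain extends quasiconformally as soon as the real part of the integral in \eqref{e:LIE} is comparable to $t$, uniformly in $z$, for all small $t$. No condition on $\Im p$, and none at individual times, is needed.
\end{remark}

\section{Main results: the worst case}\label{s:worst}

By Theorem~\ref{t:A}, it remains to find out how large $R(f)$ can be on $\cS(K)$.

\subsection{The upper bound}

The square root arises from sharing the dilatation equally between the two sides of the circle. This is a standard device, used for instance in \cite{Smi10}.

\begin{proposition}\label{p:upper}
If $f\in\cS(K)$, then $R(f)\le e^{C\sqrt K}$.
\end{proposition}

\begin{proof}
Put $Q=\sqrt K$ and $\Omega=f(\D)$. Let $F$ be a $K$-quasiconformal extension of $f$, with Beltrami coefficient $\mu$. For $|z|>1$ let $\nu(z)$ be the hyperbolic midpoint of $0$ and $\mu(z)$, and extend $\nu$ to a Beltrami coefficient symmetric with respect to $\T$. Let $\chi^{-1}$ be the corresponding solution of the Beltrami equation fixing $0$, $1$ and $\infty$. Then $\chi(\D)=\D$, both $\chi$ and $\Phi=F\circ\chi$ are $Q$-quasiconformal, and $G_\Omega\circ\Phi=-\log|\chi|$ on $\D$.

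Put $H=4e^{4\pi Q}$. Dividing $[z,a]$ into four equal parts and using Proposition~\ref{p:classical}\,\eqref{i:circ}, we get
\begin{equation}\label{e:qs}
|a-z|\le4|a'-z|\quad\Longrightarrow\quad|\chi(a)-\chi(z)|\le H|\chi(a')-\chi(z)| .
\end{equation}
For $0<s\le1/(2H)$ and $\xi\in\T$, let $r_s(\xi)$ be the distance from $\xi$ to $\{|\chi|\le1-s\}$. It is increasing in $s$ and $1$-Lipschitz in $\xi$. Define the Jordan domains
\[
\Sigma_s=\{x\xi:\xi\in\T,\ 0\le x<1+r_s(\xi)\},
\]
and let $G$ be the Green function of $\Phi(\Sigma_s)$.

\smallskip\noindent
\textit{Estimate from below}. Fix $\xi\in\T$ and put $r=r_s(\xi)\le1$ and $a=(1-r/4)\xi$. There is a point at distance $r=4|a-\xi|$ from $\xi$ at which $|\chi|\le1-s$. So \eqref{e:qs} gives $|\chi(a)-\chi(\xi)|\ge s/H$. Since $\xi$ is the point of $\T$ nearest to $a$, a second use of \eqref{e:qs} gives $1-|\chi(a)|\ge s/H^2$. Thus $G(\Phi(a))\ge s/H^2$.

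The Lipschitz property of $r_s$ implies $\D(\xi,r/2)\subset\Sigma_s$, so $\rho_{\Sigma_s}(a,\xi)\le\log3$. By Proposition~\ref{p:classical}\,\eqref{i:Schw}, the hyperbolic distance between $\Phi(a)$ and $\Phi(\xi)$ in $\Phi(\Sigma_s)$ is at most $Q\log12$. By \eqref{e:harnack},
\[
G(\Phi(\xi))\ge\frac{s}{2\cdot12^QH^2}.
\]

\smallskip\noindent
\textit{Estimate from above}. Let $M=\max_{\partial\Omega}G=G(\Phi(\xi))$, and put $r=r_s(\xi)$ and $D=\D(\xi,2r)$. By the maximum principle $G\le G_\Omega+M$ on $\C$. The point $\chi^{-1}((1-s)\chi(\xi))$ is at distance at least $r$ from $\xi$, so \eqref{e:qs} gives $|\chi-\chi(\xi)|\le Hs\le1/2$ on $D$. Hence $G$ is subharmonic and at most $M+2Hs$ on $\Phi(D)$.

Moreover, $G$ vanishes on the image of the segment $\{x\xi:1+r\le x<1+2r\}$. This arc runs to the boundary of $\Phi(D)$ from a point whose hyperbolic distance from $\Phi(\xi)$ in $\Phi(D)$ is at most $Q\log12$. By Proposition~\ref{p:classical}\,\eqref{i:Beur}, its harmonic measure at $\Phi(\xi)$ is at least $\omega=\frac2\pi12^{-Q}$. Therefore $M\le(1-\omega)(M+2Hs)$, which gives $M\le\pi12^QHs$.

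\smallskip
With $J=\pi12^QH^2$ we have shown that $s/J\le G\le Js$ on $\partial\Omega$. So the domains $V_t=\Phi(\Sigma_{Jt})$, $0<t\le J^{-2}$, form a $J^2$-family, and $J^2\le e^{CQ}$.
\end{proof}

\subsection{The lower bound}

For $\ell\ge1$ consider the polygon with three prongs
\[
\Omega_\ell=\big((-1,\ell+1)\times(-3,3)\big)\setminus\big([1,\ell+1]\times([-2,-1]\cup[1,2])\big),
\]
and let $f_\ell=g_{\Omega_\ell}/g_{\Omega_\ell}'(0)\in\cS$. A larger domain whose Green function is small on $\partial\Omega_\ell$ cannot fill the two gaps. Its Green function must then decay exponentially along the middle prong.

\begin{proposition}\label{p:lower}
For $\ell\ge2$ we have $f_\ell\in\cS(C\ell^2)$ and $R(f_\ell)\ge c\,e^{\ell/4}$.
\end{proposition}

\begin{proof}
The Jordan polygon $\Omega_1$ is the image of $\D$ under a quasiconformal homeomorphism of $\C$ fixing $0$. Stretching the half-plane $\Re z>1$ horizontally by the factor $\ell$ maps $\Omega_1$ onto $\Omega=\Omega_\ell$. So $\Omega=\Phi(\D)$ for a $C\ell$-quasiconformal $\Phi$ with $\Phi(0)=0$. Extend $\Phi^{-1}\circ g_\Omega$ to $\C$ by reflection in $\T$ and compose with $\Phi$. This gives a $(C\ell)^2$-quasiconformal extension of $g_\Omega$.

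Definition~\ref{d:R} is invariant under dilations, so let $(V_t)$ be an $R$-family for $\Omega$. Put $a_\pm=1\pm\frac32i$. The two domains $\big((-1,1)\times(-3,3)\big)\cup\D(a_\pm,\frac12)$ do not depend on $\ell$. Choose $c_0\in(0,1)$ smaller than the values of their Green functions at $a_\pm$, and let $V=V_{c_0/R}$. Since $a_\pm\notin\Omega$, we have $G_V(a_\pm)\le c_0$. Hence each disk $\D(a_\pm,\frac12)$ contains a point outside $V$.

Let $\frac32\le x<\ell$. The set $\hat\C\setminus V$ is connected and contains $\infty$, so it meets the boundary of the rectangle $(0,x)\times(\frac12,\frac52)$. This boundary lies in $\Omega$ except for the segment $\{x\}\times[1,2]$. Thus $\hat\C\setminus V$ meets this segment, and likewise $\{x\}\times[-2,-1]$. The component of $V\cap\{\Re z=x\}$ containing $x$ is therefore a crosscut of length at most $4$. It separates $0$ from $\ell$ in $V$, because $[0,\ell]$ crosses it exactly once.

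Every path from $0$ to $\ell$ in $V$ meets all these crosscuts. So a part of it of length at least $\ell-\frac32$ lies within distance $2$ of $\partial V$. There the hyperbolic density is at least $1/4$, by Koebe's theorem. Hence $\rho_V(0,\ell)\ge(\ell-\frac32)/4$. Since $\ell\in\Omega$, \eqref{e:tanh} gives
\[
\tanh\frac{c_0}{2R}\le\tanh\frac{G_V(\ell)}2\le e^{-(\ell-3/2)/4},
\]
and so $R\ge c\,e^{\ell/4}$.
\end{proof}

\subsection{The order of growth}

\begin{proof}[Proof of Theorem~\ref{t:B}]
Let $q=(K-1)/(K+1)$. Theorem~\ref{t:A} and Proposition~\ref{p:upper} give $\log\beta(K)\le C\sqrt K$. This is the upper bound for $q\ge1/12$. For $q\le1/12$ the upper bound follows from \eqref{e:small}.

Theorem~\ref{t:A} and Proposition~\ref{p:lower}, with $\ell$ a small absolute multiple of $\sqrt K$, give $\log\beta(K)\ge c\sqrt K$ for all $K$ beyond an absolute constant. In the remaining range it suffices to know that $\beta(K)\ge K$. The function $f(z)=z/(1-qz)^2$ lies in $\cS(K)$, because the chain $e^tf$ has Herglotz function $(1-qz)/(1+qz)\in\Delta_K$. Its second coefficient is $2q$. By the bound $|a_2|\le2(K'-1)/(K'+1)$ on $\cS(K')$ \cite[\S II.3]{Leh87}, it lies in no $\cS(K')$ with $K'<K$. Hence $B(f)\ge K$.
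\end{proof}

\end{document}
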